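# Bi₂Sr₂CaCu₂O₈₊ₓ and the Incommensurate Modulation: Structure, Exact Hybridization Rules, Fermi Surface Topology and Normal State Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fermi surface of Bi-2212 and modulated Bi(Pb)-2212 consists of bonding and antibonding sheets, their orthorhombic shadows, and replicas of every order. Its topology depends on which crossings become gaps. We derive from the superspace group a necessary and sufficient condition for a crossing to be protected. The protection holds for any modulation amplitude, bilayer coupling and interaction strength that leave the symmetry unbroken. For almost every weak one-electron modulation, all other simple crossings open. The lowest case explains the selective bonding–antibonding hybridization seen in photoemission, and the rule reverses at second order. One family of crossings, absent from the average structure, survives spin-orbit coupling. It includes the structural wavevector that nearly spans the flat sections of the Bi-2212 Fermi surface. We also find that interlayer coupling alone cannot produce the mixed symmetry reported along Γ–X, and we relate a forbidden gap to the hidden spin polarization.

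## I. INTRODUCTION

A map of photoemission intensity locates the Fermi surface sheets of a cuprate. To know which contours are pockets, one must also know how the sheets connect.

Ma et al. [1] mapped Pb₀.₄Bi₁.₆Sr₂CaCu₂O₈₊ₓ and found orthorhombic symmetry, partial nesting, and a pocket near $\bar M$. They also found that oxygen annealing changes the polarization dependence of the spectra. Within a one-electron picture, they attributed this change to interlayer coupling.

The inventory of sheets is now well established. There are shadow sheets [2], replicas due to the modulation [3,4], and a bilayer splitting [5]. Mans et al. [6] traced the shadows to the orthorhombic distortion. Arpiainen and Lindroos [7] derived the photoemission selection rules of the average, unmodulated structure.

The connections are less well understood. Valla et al. [8] observed a gap of about 25 meV between the main sheet and its first replica, and none with the shadow sheet. Gao et al. [9] found that a first replica hybridizes only with the main sheet of the *opposite* bilayer parity. They inferred this rule from their spectra and left its mechanism open. We know of no derivation of it, and of no corresponding classification of the other crossings.

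Our methods have several precedents:

- Band sticking goes back to Herring [10]. König and Mermin [11] extended it to aperiodic crystals.
- Lee and Wen [12] used a horizontal glide to unfold the bands of the iron pnictides.
- A layer-odd charge density wave is known to couple bonding to antibonding states in YBa₂Cu₃O₆₊ₓ [13].
- Glide-protected nodal lines have been studied with spin-orbit coupling [14] and in superlattices [15].

Our main result is the complete classification for the modulated bilayer, including a proof that symmetry protects no further crossings. The work is theoretical, and all measured values are taken from the papers cited.

## II. METHOD

We label the Cu sites of a plane by integers $\mathbf r=(x,y)$ with $x+y$ even, in units of $a/2$ and $b/2$. The momentum $\mathbf k=(k_a,k_b)$ is defined modulo $(\pi,\pm\pi)$. Then Γ–Y is $k_a=0$, Γ–X is $k_b=0$, and $\bar M=(\pi/2,\pi/2)$.

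The shadow vector, written $(\pi,\pi)$ in the usual Cu–O axes, is $\mathbf Q=(0,\pi)$. The modulation vector is $\mathbf q=\beta\mathbf Q$. We take $\beta$ irrational. It is about 0.21 for the Bi-type modulation and about 1/13 for the Pb-type modulation of Ref. [1]. The local phase of the modulation is $\theta=\pi\beta y+\varphi$. Two sheets are displaced from one another by
$$\mathbf g=s\mathbf Q+m\mathbf q,\qquad s\in\{0,1\},\quad m\in\mathbb Z .$$

Pauli matrices $\tau$ act on the layer index $\ell=\tau_z$, and $\sigma_a,\sigma_b,\sigma_c$ act on spin. The eigenvalue $p=\pm1$ of $\tau_x$ distinguishes bonding from antibonding states.

Let $G(z)$, with $\operatorname{Im}z>0$, be the exact retarded Green's function of the Cu $d_{x^2-y^2}$ orbitals of one bilayer. It includes the effects of interactions and of all other orbitals, and it is averaged over oxygen disorder. We make two assumptions:

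1. The normal state preserves time reversal and the symmetries of Sec. III. Disorder need preserve them only statistically.
2. $G(\mathbf r+\mathbf d,\mathbf r)$ is continuous in $\varphi$ and is bounded by a summable function of $\mathbf d$.

Apart from $\mathbf d$, the function $G$ depends only on the sublattice and the local phase. It therefore has the Fourier series
$$G(\mathbf r+\mathbf d,\mathbf r)=\sum_{s,m}G^{sm}(\mathbf d)\,e^{i(\pi s\bar y+m\bar\theta)},\tag{2.1}$$
where bars denote values at the bond midpoint. In the basis of waves $e^{i(\mathbf k\cdot\mathbf r+\pi sy+m\theta)}$, its element from $\mathbf k$ to $\mathbf k+\mathbf g$ is
$$F^{sm}(\boldsymbol\kappa)=\sum_{\mathbf d}G^{sm}(\mathbf d)\,e^{-i\boldsymbol\kappa\cdot\mathbf d},\qquad \boldsymbol\kappa=\mathbf k+\mathbf g/2 .\tag{2.2}$$

Consider a pair of states $(\mathbf k,p)$ and $(\mathbf k+\mathbf g,p')$ with $\mathbf g\ne0$. Let $\mathcal G$ be the $4\times4$ restriction of $G$ to this pair, spin included. By the Lehmann representation its imaginary part is negative definite, so it is invertible.

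We define the **hybridization** $\Delta(\mathbf k,z)$ as the off-diagonal block of $z-\mathcal G^{-1}$. It is the coupling that remains when all other states have been eliminated exactly. The inverse of a block triangular matrix is block triangular, so
$$\Delta=0\iff F^{sm}_{p'p}(\boldsymbol\kappa)=0 .\tag{2.3}$$

We call the states a **mirror pair** if $\mathbf k+\mathbf g\equiv(k_a,-k_b)$, which is equivalent to $\sin\kappa_b=0$. Such pairs are common. Wherever a line of constant $k_a$ cuts a main sheet only twice, every crossing of that sheet with one of its own copies is a mirror pair.

## III. CRYSTAL STRUCTURE

### A. Symmetry operations of a bilayer

The refined superspace group of Bi-2212 is $Bbmb(0\beta1)$ [16]. Besides lattice translations, it is generated by
$$\begin{aligned}&(x_1+\tfrac12,\,x_2,\,x_3+\tfrac12,\,x_4),&&(-x_1,\,x_2+\tfrac12,\,x_3,\,x_4),\\&(x_1,\,-x_2,\,x_3,\,2x_3-x_4),&&(x_1,\,x_2+\tfrac12,\,-x_3,\,x_4-2x_3).\end{aligned}$$
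The local phase is $\theta=2\pi(x_4-x_3)$.

The last operation followed by the first gives $(x_1+\frac12,x_2+\frac12,\frac12-x_3,x_4-2x_3)$. This is a diagonal glide in the Ca plane $x_3=\frac14$, and it shifts $\theta$ by $\pi$. The shift reflects the fact that the two CuO₂ planes bend together, so turning the bilayer over exchanges crests and troughs.

A bilayer thus has three operations on $(x,y,\ell,\theta)$:
$$\begin{aligned}R_a&:\ (1-x,\ y+1,\ \ell,\ \theta),\\R_b&:\ (x,\ -y,\ \ell,\ -\theta),\\R_c&:\ (x+1,\ y+1,\ -\ell,\ \theta+\nu\pi),\end{aligned}\tag{3.1}$$
with $\nu=1$. Each $R_j$ acts on spin as $\sigma_j$, up to a phase.

Ref. [1] does not determine $\nu$ for the Pb-type modulation. We therefore treat both $\nu=1$ (bending) and $\nu=0$ (breathing), and write
$$n=s+\nu m .$$

### B. Constraints on the Green's function

In Eq. (2.1), $R_c$ multiplies the exponential by $(-1)^n$. The glide $R_a$ multiplies it by $(-1)^s$ and reverses $d_x$. Time reversal $T$ exchanges the ends of the bond and fixes its midpoint. Hence $F=F^{sm}$ obeys
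$$F(\boldsymbol\kappa)=(-1)^n\,\tau_x\sigma_c\,F(\boldsymbol\kappa)\,\sigma_c\tau_x,\tag{3.2}$$
$$F(-\kappa_a,\kappa_b)=(-1)^s\,\sigma_a\,F(\kappa_a,\kappa_b)\,\sigma_a,\tag{3.3}$$
$$F(\boldsymbol\kappa)=\widetilde F(-\boldsymbol\kappa).\tag{3.4}$$
The tilde transposes the layer indices and reverses all three $\sigma_j$.

These equations do not use $R_b$. They also hold in the noncentrosymmetric refinement [17], which keeps both glides.

## IV. FERMI SURFACE TOPOLOGY

### A. Classification of the crossings

We omit mirror pairs with $p'\ne p$, since their energies differ by the bilayer splitting.

**Theorem 1.** *Without spin-orbit coupling, $\Delta$ vanishes in every system satisfying the assumptions of Sec. II if and only if at least one of the following holds:*

- *(a) $pp'\ne(-1)^{n}$;*
- *(b) $s=1$ and $\sin k_a=0$ (the Γ–Y line);*
- *(c) $s=1$ and the states are a mirror pair.*

*With spin-orbit coupling, for $\sin k_a\neq0$ and $\mathbf k+\mathbf g\not\equiv-\mathbf k$, it vanishes in every such system if and only if*

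- *(d) $s=1$, $\nu m$ is odd, and the states are a mirror pair.*

Table I displays the result for the Bi-type modulation.

**Table I.** Crossings away from Γ–Y for $\nu=1$. "SO" means that a gap requires spin-orbit coupling.

| $s$ | $m$ | Same band, mirror pair | Same band, other | Opposite bands |
|---|---|---|---|---|
| 0 | even | gap | gap | SO |
| 0 | odd | SO | SO | gap |
| 1 | even | SO | SO | gap |
| 1 | odd | **no gap** | gap | SO |

*Proof that the conditions suffice.* Write $F_{p'p}=f_0+f_a\sigma_a+f_b\sigma_b+f_c\sigma_c$. Equation (3.2) gives
$$\begin{aligned}f_a=f_b=0&\quad\text{if }pp'=(-1)^n,\\ f_0=f_c=0&\quad\text{otherwise.}\end{aligned}\tag{4.1}$$
Without spin-orbit coupling only $f_0$ is present, which proves (a).

By Eq. (2.2), $F$ has period $2\pi$ in each argument. If $\sin\kappa_a=0$ and $s=1$, Eq. (3.3) therefore gives $f_0=-f_0$. This proves (b).

For a mirror pair, $-\kappa_b\equiv\kappa_b$ modulo $2\pi$, and $p'=p$. Combining Eqs. (3.3) and (3.4) gives
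$$(f_0,f_a,f_b,f_c)=(-1)^s\,(f_0,-f_a,f_b,f_c).\tag{4.2}$$
For $s=1$ only $f_a$ can survive, which proves (c). If $\nu m$ is also odd, then $n$ is even and Eq. (4.1) removes $f_a$. This proves (d).

Each condition is unchanged when the two states are exchanged, so both off-diagonal blocks of $\mathcal G$ vanish.

*Proof that the conditions are necessary.* For $m\ge0$ define
$$\begin{aligned}W_{0m}&=\cos m\bar\theta\ \tau_z^{\,n},\\W_{1m}&=\sin\pi\bar y\,\cos m\bar\theta\ \tau_z^{\,n}\,\sin\kappa_a\sin\kappa_b,\\W'_{0m}&=\cos m\bar\theta\ \tau_z^{\,n+1}\,(\sigma_b\sin\kappa_a\cos\kappa_b-\sigma_a\cos\kappa_a\sin\kappa_b),\\W'_{1m}&=\sin\pi\bar y\,\cos m\bar\theta\ \tau_z^{\,n+1}\,(\sigma_a\sin\kappa_a\cos\kappa_b-\sigma_b\cos\kappa_a\sin\kappa_b).\end{aligned}\tag{4.3}$$
The function of $\boldsymbol\kappa$ specifies the dependence on the bond $\mathbf d$ through Eq. (2.2). Thus $W_{0m}$ is a site energy, and the others are Hermitian hoppings with $\mathbf d=(\pm1,\pm1)$. Multiplying the signs in Table II shows that each operator is invariant under $R_a$, $R_b$, $R_c$ and $T$.

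**Table II.** Signs acquired by the factors in Eq. (4.3). Both $\cos\kappa_a$ and $\cos\kappa_b$ are invariant.

| | $\cos m\bar\theta$ | $\sin\pi\bar y$ | $\tau_z$ | $\sigma_a$ | $\sigma_b$ | $\sin\kappa_a$ | $\sin\kappa_b$ |
|---|---|---|---|---|---|---|---|
| $R_a$ | + | − | + | + | − | − | + |
| $R_b$ | + | − | + | − | + | + | − |
| $R_c$ | $(-1)^{\nu m}$ | − | − | − | − | + | + |
| $T$ | + | + | + | − | − | − | − |

On these bonds $\bar y$ is a half-integer, so $\sin\pi\bar y=-ie^{i\pi\bar y}$. The $(s,\pm m)$ harmonic of each operator is therefore a nonzero constant times its displayed matrix function of $\boldsymbol\kappa$.

Suppose (a), (b) and (c) all fail. Then $\langle p'|\tau_z^n|p\rangle\ne0$, and for $s=1$ also $\sin\kappa_a\sin\kappa_b\ne0$. So $W_{s|m|}$ connects the pair.

Now allow spin-orbit coupling. If (a) holds, $W'_{s|m|}$ connects the pair unless
$$\sin\kappa_a\cos\kappa_b=\cos\kappa_a\sin\kappa_b=0 .$$
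This means that $2\boldsymbol\kappa$ is a reciprocal lattice vector, which is the excluded case $\mathbf k+\mathbf g\equiv-\mathbf k$. If (a) fails and $\sin k_a\ne0$, then $W_{s|m|}$ connects the pair unless (c) holds. The failure of (a) together with (c) is exactly (d).

Finally, take the connecting operator as the perturbation in a periodic one-electron Hamiltonian. At large $z$, $G=z^{-1}+Hz^{-2}+\dots$, so $F_{p'p}$ is not identically zero. By Eq. (2.3), neither is $\Delta$. ∎

For a mirror pair, Eqs. (3.2)–(3.4) also make the two diagonal blocks of $\mathcal G$ equal, each of the form $f_0+f_c\sigma_c$. The mirror $R_b$ then forces $f_c=0$. In case (d), $\mathcal G$ is therefore a multiple of the unit matrix. This fourfold degeneracy holds on the dense set of lines
$$k_b=-\tfrac{\pi}{2}(1+m\beta)\pmod\pi,\qquad m\ \text{odd},\quad\nu=1.\tag{4.4}$$
The average structure has only the line $m=0$, which $W'_{10}$ splits.

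### B. The allowed gaps open

A nonzero $\Delta(z)$ could still vanish at the Fermi energy $\mu$. We now exclude this for generic weak modulations.

Let $H_0$ be a symmetric, finite-range, spin-independent Hamiltonian with only the $(0,0)$ harmonic and with bands $E_p(\mathbf k)$. Put
$$H=H_0+\sum_{\substack{s=0,1;\ m\ge0\\ s+m\ge1}}\lambda^{s+m}\,(V_{sm}+w_{sm}W_{sm}+w'_{sm}W'_{sm}).\tag{4.5}$$
The $V_{sm}$ are arbitrary symmetric Hermitian operators with harmonics $(s,\pm m)$ and uniformly bounded range and norm. The coefficients $w,w'$ lie in $[-1,1]$, with the product Lebesgue measure. Without spin-orbit coupling, $w'=0$ and the $V_{sm}$ are spin independent.

We call a crossing at $\mathbf k_0$ *simple* if

- $E_p(\mathbf k_0)=E_{p'}(\mathbf k_0+\mathbf g)=\mu$,
- the two velocities are linearly independent, and
- no third sheet passes through $\mathbf k_0$.

The cases set aside in Theorem 1 are never simple. On Γ–Y, or for $\mathbf k+\mathbf g\equiv-\mathbf k$, the velocities are collinear. A mirror pair with $p'\ne p$ brings a third sheet.

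**Theorem 2.** *For almost every choice of coefficients, the following holds at every simple crossing. Let $\rho=s+|m|$ and fix an integer $L>\rho$. As $\lambda\to0^+$ there is a momentum $\mathbf k_\lambda=\mathbf k_0+O(\lambda)$ with these properties.*

- *If Theorem 1 protects the crossing, each of the two states has spectral weight $1-O(\lambda)$ within $\lambda^L$ of $\mu$.*
- *Otherwise, each has weight $\frac12+O(\lambda)$ within $\lambda^L$ of each of two energies $\mu\pm\gamma$, where $\gamma=c\lambda^\rho+O(\lambda^{\rho+1})$ and $c>0$.*

*The constants may depend on the crossing, on the coefficients and on $L$.*

*Proof.* At fixed $\mathbf k$, $H$ is a bounded matrix on the waves labeled $(s'',m'',p'')$ and spin. Its term of order $\lambda^j$ changes $m''$ by at most $j$. Let $H_L$ be its restriction to those $m''$ within distance $L$ of the interval from $0$ to $m$.

This finite matrix is analytic in $(\mathbf k,\lambda)$. At $(\mathbf k_0,0)$ its eigenspace of energy $\mu$ consists of the pair alone. Let $P$ project on the pair, and let $\Pi(\mathbf k,\lambda)$ be the analytic continuation of that spectral projector. Following standard degenerate perturbation theory [18], set
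$$U=\Pi P\,(P\Pi P)^{-1/2},\qquad h=U^\dagger H_LU .$$
Then $U$ is an isometry and $H_LU=Uh$. Leaving the retained waves from the pair takes total order at least $L+1$, so
$$\|HU-Uh\|=O(\lambda^{L+1}).\tag{4.6}$$

The antiunitary operation $R_cR_aR_bT$ maps each spin doublet to itself, reversing the spin. Hence the diagonal spin blocks $h_{11}$ and $h_{22}$ are scalars, and $h_{21}$ is a scalar times a unitary matrix. Call the modulus of that scalar $\gamma$.

The velocities are independent, so the implicit function theorem gives a unique nearby $\mathbf k_\lambda$ with $h_{11}=h_{22}=\mu$. There $h$ has eigenvalues $\mu\pm\gamma$, with eigenvectors shared equally between the two states.

*Protected crossings.* The truncation respects $R_c$. For a mirror pair it also respects $R_aT$, which sends $m''$ to $m-m''$. The matrix $h$ inherits these symmetries, so the proof of Theorem 1 applies to it. In case (a), $h_{21}=0$ for all $\mathbf k$. In cases (c) and (d), $h_{21}=0$ and $h_{11}=h_{22}$ on the line $\sin\kappa_b=0$. Independence of the velocities implies $\partial E_p/\partial k_a\ne0$ there. So $h_{11}=\mu$ has a solution on that line, and by uniqueness it is $\mathbf k_\lambda$. Thus $\gamma=0$.

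*Unprotected crossings.* Any product of perturbations that transfers $\mathbf g$ has order at least $\rho$. The coefficient of $\lambda^\rho$ in $h_{21}(\mathbf k_0)$ is
$$w_{s|m|}\langle W_{s|m|}\rangle+w'_{s|m|}\langle W'_{s|m|}\rangle+C,$$
where the brackets are matrix elements between the two states and $C$ is independent of these two coefficients. By the proof of Theorem 1, the matrix element of at least one available operator is nonzero. The expression therefore vanishes only on a set of measure zero. The simple crossings are countable and are fixed by $H_0$, so a single null set covers all of them.

*Spectral weights.* Let $e$ be a normalized eigenvector of $h$. By Eq. (4.6) and the spectral theorem, the part of $Ue$ farther than $\lambda^L$ in energy from its eigenvalue has norm $O(\lambda)$. Since $U=P+O(\lambda)$, the stated weights follow. ∎

### C. Comparison with photoemission

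Two limits apply to the comparison. First, a cleaved surface preserves $R_a$ and $T$ but breaks $R_c$. Rules (b) and (c) remain exact there, while (a) and (d) hold to the extent that the two planes stay equivalent. Second, in a stack of coupled bilayers $G$ is an average over $k_z$, and we make no claim about individual values of $k_z$.

Apart from spin-orbit corrections, the classification has these consequences.

- **Selective hybridization.** For $s=0$, $m=\pm1$ and $\nu=1$, only opposite bands couple. This is the rule found by Gao et al. [9]. It is independent of doping, consistent with their three samples. For $m=\pm2$ we predict the reverse: only equal bands couple.

- **Shadow sheets.** A main sheet and its own shadow cross without a gap, however strong the distortion. The null result of Ref. [8] can bound the distortion's potential only at the crossings marked "gap" in Table I.

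- **Nesting.** The nesting vectors of Ref. [1] have lengths of 0.72 to 0.80 times $|\mathbf Q|$. The structure supplies $\mathbf Q-\mathbf q\approx0.79\,\mathbf Q$ for the Bi-type modulation and $\mathbf Q-3\mathbf q\approx0.77\,\mathbf Q$ for the Pb-type. Opposite flat sections of one band form mirror pairs, so by (c) neither vector can gap them. For $\nu=1$, rule (a) removes the interband coupling as well, and by (d) the same-band crossing survives spin-orbit coupling.

- **Pockets.** A lens between two sheets detaches as a pocket only if both corners open. For $\nu=1$, every first-order lens that detaches, near $\bar M$ or elsewhere, has one bonding and one antibonding side. A same-band lens straddling Γ–Y and bounded by a shadow replica has mirror pairs at its corners and stays attached. King et al. [19] identified such lenses as apparent pockets in Bi-2201. Since (c) needs only $R_a$ and $T$, it applies to a single plane too, even when the replicas are intrinsic.

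## V. SYMMETRY OF THE NORMAL STATES

We next consider the mixed symmetry along Γ–X reported in Ref. [1]. In this section we use the sudden approximation, keep emission from the $d_{x^2-y^2}$ orbitals, and neglect spin-orbit coupling. We also assume the mirror $R_b$.

Emission with parallel momentum $\mathbf k$ is described by the operator
$$B=\sum_{s,m,p}M_{smp}\,c_{\mathbf k+\mathbf g,p},\tag{5.1}$$
written in the basis of Sec. II. The amplitudes $M_{smp}$ include all diffraction of the outgoing electron. The intensity is the occupied spectral function of $B$.

Let $\chi=+1$ for light polarized in the emission plane and $\chi=-1$ for light polarized normal to it. The orbital is odd under both $R_a$ and $R_b$. The emission amplitudes from a site and from its image in the emission plane therefore differ by the factor $-\chi$, once the outgoing plane wave is factored out. Equation (3.1) gives
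$$\begin{aligned}(-1)^sM_{smp}&=-\chi M_{smp}&&\text{on Γ–Y},\\M_{s,-m,p}&=-\chi M_{smp}&&\text{on Γ–X}.\end{aligned}\tag{5.2}$$

On Γ–Y, rule (b) makes $G$ block diagonal in $s$. Normal polarization probes only $s=0$ and in-plane polarization only $s=1$, whatever the value of $m$. This extends the rule of Refs. [6,7] to every replica and to the incoherent spectrum.

On Γ–X, $R_b$ makes $G$ commute with the exchange $m\to-m$. In-plane polarization probes only the combinations odd under this exchange, which contain no $m=0$ term. Since $\langle B^\dagger B\rangle\le\{B,B^\dagger\}$, the intensity per spin at fixed amplitudes obeys
$$\int I_\parallel(\omega)\,d\omega\le\sum_{s,p}\sum_{m\ne0}|M_{smp}|^2 .\tag{5.3}$$

The right side contains neither the interlayer hopping nor the interactions. If the emission amplitude has no modulation harmonics, no interlayer coupling can produce intensity in this polarization. If it has them, occupied states at $\mathbf k\pm\mathbf q$ contribute even for uncoupled planes.

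The latter mechanism was proposed by Norman et al. [3]. Equation (5.3) shows that it is the only one under the stated assumptions. It fits the report in Ref. [1] that low-energy electron diffraction showed a modulation for oxygen-annealed samples and none for helium-annealed ones.

A broken $R_b$ is an alternative, since Ref. [1] found just one vertical mirror in convergent-beam diffraction. If $R_b$ holds, the two polarizations probe different blocks of $G$ and cannot interfere. Circular dichroism with the light and the detector both in the Γ–X plane would therefore show that it is broken. Symmetry does not explain the absence of a Γ–Y peak in the helium-annealed samples.

## VI. SPIN-ORBIT COUPLING AND THE FORBIDDEN GAP

Gotlieb et al. [20] reported a spin polarization in Bi-2212 and attributed it to opposite Rashba fields in the two planes. The "SO" entries of Table I give access to this field without a spin detector. The relations in this section are exact within a two-wave model.

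Take the modulation $2v\tau_z\cos\theta$, and keep the waves $\mathbf k$ and $\mathbf k+\mathbf q$ on the line $k_b=-\pi\beta/2$. Let $K$ be the unmodulated $4\times4$ Hamiltonian at $\mathbf k$. By $R_b$, the Hamiltonian at $\mathbf k+\mathbf q$ is $\sigma_bK\sigma_b$. Rotating the spin of the second wave by $\sigma_b$ gives
$$\begin{pmatrix}K&vS\\ vS&K\end{pmatrix},\qquad S=\tau_z\sigma_b .$$
Here $S$ is the operator of the layer-staggered spin polarization.

The levels $E_i^\pm$ are the eigenvalues of $K\pm vS$, each set taken in increasing order. Let $\alpha=\frac14\operatorname{tr}KS$ be the staggered field along $b$. For any $\varepsilon$, taking traces of squares gives
$$\sum_{i=1}^4(E_i^+-E_i^-)(E_i^++E_i^--2\varepsilon)=16\,v\alpha .\tag{6.1}$$

Let $\delta=\max_i|E_i^+-E_i^-|$ be the forbidden splitting, and let $D$ be the total spread of the levels. Choosing $\varepsilon$ at the center of that spread yields
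$$|\alpha|\le\frac{\delta D}{4|v|}.\tag{6.2}$$
The matrix $K$ was arbitrary, so the bound allows any potential difference between the planes at the surface.

With the full symmetry, $K=\varepsilon+t\tau_x+\tau_z(\alpha'\sigma_a+\alpha\sigma_b)$. Its three traceless terms anticommute, so the levels of $K\pm vS$ lie at distance $[t^2+\alpha'^2+(\alpha\pm v)^2]^{1/2}$ on either side of $\varepsilon$. Then
$$|\alpha|=\frac{\delta\,(D-\delta)}{4|v|}.\tag{6.3}$$

For small $v$ this becomes $\delta=2|v|\,|\langle S\rangle|$, with $\langle S\rangle$ evaluated in the unmodulated band. As an estimate, $2|v|\approx25$ meV [8] and a polarization of 20% would give a splitting of a few meV. The instrumental resolution in Ref. [9] was 1 meV.

## VII. CONCLUSIONS

We have determined which crossings among the main, shadow and replica sheets of the modulated bilayer are protected by symmetry. The protection is exact in the interacting normal state. For generic weak one-electron modulations, every other simple crossing opens at order $s+|m|$.

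The observed selective hybridization follows from the half-period phase shift carried by the Ca-plane glide. Combined with the vertical glide and time reversal, the same shift produces fourfold crossings that survive spin-orbit coupling. The reversed rule at second order and the absence of a gap at $\mathbf Q-\mathbf q$ are direct tests of the classification.

## References

1. J. Ma, P. Alméras, R. J. Kelley, H. Berger, G. Margaritondo, X. Y. Cai, Y. Feng, D. Larbalestier, and M. Onellion, "Pb₀.₄Bi₁.₆Sr₂Ca₁Cu₂O₈₊ₓ and Oxygen Stoichiometry," arXiv preprint (October 1994).
2. P. Aebi et al., Phys. Rev. Lett. **72**, 2757 (1994).
3. M. R. Norman et al., arXiv:cond-mat/9507021.
4. H. Ding et al., Phys. Rev. Lett. **76**, 1533 (1996).
5. D. L. Feng et al., Phys. Rev. Lett. **86**, 5550 (2001).
6. A. Mans et al., Phys. Rev. Lett. **96**, 107007 (2006).
7. V. Arpiainen and M. Lindroos, arXiv:cond-mat/0607598.
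8. T. Valla, I. Pletikosić, I. K. Drozdov, and G. D. Gu, arXiv:1909.11645.
9. Q. Gao et al., arXiv:1911.02994.
10. C. Herring, Phys. Rev. **52**, 361 (1937).
11. A. König and N. D. Mermin, Phys. Rev. B **56**, 13607 (1997).
12. P. A. Lee and X.-G. Wen, Phys. Rev. B **78**, 144517 (2008).
13. A. K. R. Briffa et al., Phys. Rev. B **93**, 094502 (2016); A. V. Maharaj et al., Phys. Rev. B **93**, 094503 (2016).
14. C. Fang, Y. Chen, H.-Y. Kee, and L. Fu, Phys. Rev. B **92**, 081201 (2015).
15. R. Ganser et al., arXiv:2604.25598; "Charge density wave induced gapped nodal line," arXiv:2508.21117.
16. Y. Gao et al., Science **241**, 954 (1988); A. Yamamoto et al., Phys. Rev. B **42**, 4228 (1990).
17. V. Petricek, Y. Gao, P. Lee, and P. Coppens, Phys. Rev. B **42**, 387 (1990).
18. J. des Cloizeaux, Nucl. Phys. **20**, 321 (1960); T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966).
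19. P. D. C. King et al., Phys. Rev. Lett. **106**, 127005 (2011).
20. K. Gotlieb et al., Science **362**, 1271 (2018).
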